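# A short proof of the Bodirsky–Starke theorem on symmetric linear arc monadic Datalog

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Starke gave nine equivalent descriptions of the finite structures $\mathbf B$ whose constraint satisfaction problem is solved by symmetric linear arc monadic (slam) Datalog. We give a short proof of their full theorem that quotes no other theorem. We compare all nine conditions with a single one: that an explicit structure $\mathbf B^*$, defined by equations between bits, maps homomorphically to $\mathbf B$.

## 1. Introduction

Let $\mathbf P_2=(\{0,1\};E)$, where $E=\{(0,1)\}$. The other notions in the theorem are defined below.

**Theorem 1** (Bodirsky and Starke [4, Theorem 3.1]). *For a finite structure $\mathbf B$ with a finite relational signature, the following are equivalent.*

1. *$\mathrm{Pol}(\mathbf B)$ contains a quasi Maltsev operation and $k$-absorptive operations of arity $nk$ for all $n,k\ge1$.*
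2. *The canonical slam Datalog program for $\mathbf B$ solves $\mathrm{CSP}(\mathbf B)$.*
3. *Some slam Datalog program solves $\mathrm{CSP}(\mathbf B)$.*
4. *$\mathbf B$ has unfolded caterpillar duality.*
5. *Every minor condition that fails in $\mathrm{Pol}(\mathbf B)$ implies $f(x)\approx f(y)$.*
6. *Every minor condition that holds in $\mathrm{Pol}(\mathbf P_2)$ holds in $\mathrm{Pol}(\mathbf B)$.*
7. *There is a minion homomorphism $\mathrm{Pol}(\mathbf P_2)\to\mathrm{Pol}(\mathbf B)$.*
8. *$\mathbf B$ has a pp-construction in $\mathbf P_2$.*
9. *$\mathbf B$ is homomorphically equivalent to a structure $\mathbf B'$ with a quasi Maltsev polymorphism and with polymorphisms $\sqcup,\sqcap$ that make $B'$ a (distributive) lattice.*

*Moreover, if these hold and $\mathbf B$ is a core, then some structure with a binary signature has the same polymorphisms as $\mathbf B$ and also satisfies (1)–(9).*

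### Previous work

The proof in [4] quotes three substantial results:

- the characterisation of caterpillar duality by Carvalho, Dalmau and Krokhin [5];
- the sparse incomparability lemma [7];
- the correspondence between pp-constructions, minion homomorphisms and minor conditions [3].

It then makes three main arguments. The first rewrites Datalog derivations into symmetric ones, using the quasi Maltsev operation. The second transports derivations to unfoldings. The third and longest reduces a minor condition to one function symbol and analyses a caterpillar in its indicator structure. Its last step, that the caterpillar it builds is an unfolding, is called technical and is left to the reader.

Vucaj and Zhuk [10] and Meyer and Starke [8] found other algebraic conditions equivalent to (7). The result of [8] gives another proof of (1)⇒(7), but does not replace the arguments about Datalog and duality. Meyer and Starke [9] have generalised the characterisation from $\mathbf P_2$ to all transitive tournaments, again working with indicator structures and the general correspondence above.

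### What is new

The contribution is the proof. We define a structure $\mathbf B^*$, add the condition

$$(\star)\qquad \mathbf B^*\to\mathbf B,$$

and show

$$(\star)\Rightarrow(8)\Rightarrow(7)\Rightarrow(5)\Rightarrow(6)\Rightarrow(1)\Rightarrow(4)\Rightarrow(\star),$$

$$(\star)\Rightarrow(9)\Rightarrow(1),\qquad\qquad(\star)\Rightarrow(2)\Rightarrow(3)\Rightarrow(\star).$$

No derivation is ever transformed, so the first two arguments of [4] disappear. The third is replaced by Lemma 3, which involves no minor conditions or indicator structures. Its proof supplies the omitted step by one extremal choice.

The three quoted results are not assumed. We need only one implication from [5] and the easy directions of [3], and we prove these directly. The pigeonhole principle replaces sparse incomparability.

Several ideas are borrowed. The structure $\mathbf B^*$ is a concrete form of the free structure [2] of $\mathrm{Pol}(\mathbf P_2)$ generated by $\mathbf B$. It is analogous to the test structures for tree duality [7] and caterpillar duality [5, 6]. The first half of (1)⇒(4) adapts ideas from [5, 6]. Reading an unfolding off a path in a layered graph is an idea of [4]. Section 6 follows [4] and the classical argument of Baker and Pixley [1].

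## 2. Notation

Structures are finite and nonempty, and relation symbols have positive arity. Fix $\mathbf B$, and let $\rho$ be the largest arity in its signature ($\rho=1$ if the signature is empty). We write $\mathbf A\to\mathbf B$ if there is a homomorphism, and $\mathrm{pr}_j$ for projection to the $j$-th coordinate.

The clone $\mathrm{Pol}(\mathbf B)$ consists of the *polymorphisms*, that is, the homomorphisms $\mathbf B^n\to\mathbf B$. Thus $\mathrm{Pol}(\mathbf P_2)$ consists of the *idempotent* Boolean operations: those with $f(0,\dots,0)=0$ and $f(1,\dots,1)=1$.

The *minors* of $f$ are the operations $f_\sigma(x_1,\dots,x_m)=f(x_{\sigma(1)},\dots,x_{\sigma(n)})$. A *minion homomorphism* is an arity-preserving map $\xi$ with $\xi(f_\sigma)=\xi(f)_\sigma$. A *minor condition* is a finite set of identities $f_\sigma\approx g_\pi$, so minion homomorphisms preserve minor conditions. One condition *implies* another if every clone satisfying the first satisfies the second.

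An operation $m$ is *quasi Maltsev* if $m(x,x,y)=m(y,x,x)=m(y,y,y)$.

Split the arguments of an $nk$-ary operation $f$ into $n$ blocks of length $k$, and let $S_i$ be the set of entries of the $i$-th block. Then $f$ is *$k$-absorptive* if its value depends only on the family $\mathcal S=\{S_1,\dots,S_n\}$ and is unchanged when $S_1$ is replaced by $S_2$, provided $S_2\subseteq S_1$. We write $f(\mathcal S)$ for this value. Removing non-minimal members one at a time shows that the definition amounts to this: *$f(\mathcal S)$ depends only on the inclusion-minimal members of $\mathcal S$.* Being quasi Maltsev and being $k$-absorptive are both minor conditions.

A *pp-power* of $\mathbf P_2$ is a structure on $\{0,1\}^d$ whose relations, viewed as Boolean relations, are definable from $E$ and equality by conjunction and existential quantification. A structure has a *pp-construction* in $\mathbf P_2$ if it is homomorphically equivalent to such a pp-power.

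## 3. The structure $\mathbf B^*$ and the algebraic conditions

Let $R$ be an $r$-ary relation symbol, let $i,j\le r$ (possibly equal), and let $S,T\subseteq B$. Call $(i,S)$ and $(j,T)$ *$R$-linked* if

$$b_i\in S\iff b_j\in T\qquad\text{for all }(b_1,\dots,b_r)\in R^{\mathbf B}.$$

**Definition.** The elements of $\mathbf B^*$ are the maps $x$ from the subsets of $B$ to $\{0,1\}$ with $x(\varnothing)=0$ and $x(B)=1$. A tuple $(x_1,\dots,x_r)$ lies in $R^{\mathbf B^*}$ if and only if

$$x_i(S)=x_j(T)\qquad\text{whenever $(i,S)$ and $(j,T)$ are $R$-linked.}$$

Think of $x$ as a list of answers, not necessarily consistent, to the questions "does the value lie in $S$?". Sending each $b\in B$ to its truthful answers is a homomorphism $\mathbf B\to\mathbf B^*$. So $(\star)$ says that $\mathbf B$ and $\mathbf B^*$ are homomorphically equivalent.

**$(\star)\Rightarrow(8)$ and $(\star)\Rightarrow(9)$.** View $B^*$ as a subset of $\{0,1\}^d$, where $d=2^{|B|}$. The domain and the relations of $\mathbf B^*$ are defined by conjunctions of equations $y=0$, $y=1$ and $y=y'$ on bits.

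In $\mathbf P_2$ the first two are expressed by $\exists z\,E(y,z)$ and $\exists z\,E(z,y)$. So adding the rest of $\{0,1\}^d$ as isolated elements turns $\mathbf B^*$ into a homomorphically equivalent pp-power of $\mathbf P_2$. This gives (8).

The equations are preserved by every idempotent Boolean operation. So $\vee$, $\wedge$ and the Maltsev operation $x\oplus y\oplus z$, applied bitwise, are polymorphisms of $\mathbf B^*$. This gives (9), with a distributive lattice. ∎

**$(8)\Rightarrow(7)$.** Homomorphisms $\alpha\colon\mathbf B\to\mathbf B'$ and $\beta\colon\mathbf B'\to\mathbf B$ give a minion homomorphism

$$\mathrm{Pol}(\mathbf B')\to\mathrm{Pol}(\mathbf B),\qquad f\mapsto\beta\circ f\circ(\alpha\times\dots\times\alpha).\tag{$\dagger$}$$

Polymorphisms preserve pp-definable relations. So if $\mathbf B'$ is a pp-power of $\mathbf P_2$, then bitwise application is a minion homomorphism $\mathrm{Pol}(\mathbf P_2)\to\mathrm{Pol}(\mathbf B')$. Compose the two. ∎

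**$(7)\Rightarrow(5)$.** Suppose that $\Sigma$ does not imply $f(x)\approx f(y)$. Then $\Sigma$ holds in a clone $\mathcal C$ with no constant unary operation. For $n$-ary $g\in\mathcal C$, define a Boolean operation $\hat g$ by

$$\hat g(s_1,\dots,s_n)=1\iff\text{the map }(y_0,y_1)\mapsto g(y_{s_1},\dots,y_{s_n})\text{ depends on }y_1.$$

Clearly $\hat g(0,\dots,0)=0$. Also $\hat g(1,\dots,1)=1$, because $g(y,\dots,y)$ is not constant. By its definition, $g\mapsto\hat g$ commutes with taking minors, so it is a minion homomorphism $\mathcal C\to\mathrm{Pol}(\mathbf P_2)$. By (7), $\Sigma$ holds in $\mathrm{Pol}(\mathbf B)$. ∎

This argument never composes operations. It therefore also proves the stronger form of (5), with minions in place of clones, that is mentioned in a remark in [4].

**$(5)\Rightarrow(6)$.** The clone $\mathrm{Pol}(\mathbf P_2)$ has no constant operation. So a condition that holds in it does not imply $f(x)\approx f(y)$, and by (5) it holds in $\mathrm{Pol}(\mathbf B)$. ∎

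**$(6)\Rightarrow(1)$ and $(9)\Rightarrow(1)$.** In any lattice, distributive or not, the operation $\bigvee_{i\le n}\bigwedge_{j\le k}x_{ij}$ is $k$-absorptive. Hence (1) holds for the structure $\mathbf B'$ in (9). It also holds for $\mathbf P_2$, which has the polymorphisms $\vee$, $\wedge$ and $x\oplus y\oplus z$. It passes to $\mathbf B$ by $(\dagger)$ in the first case and by (6) in the second. ∎

## 4. Datalog

A *slam program* has auxiliary predicates, called IDBs, of arity at most one. They include a nullary predicate $\mathsf{goal}$. The head of each rule is an IDB atom. The body has at most one IDB atom and at most one atom in the signature of $\mathbf B$. If the body has an IDB atom, the program must also contain the *reversed* rule, in which this atom and the head are exchanged. Our proofs work whether or not reversal is required for rules with head $\mathsf{goal}$.

The program *solves* $\mathrm{CSP}(\mathbf B)$ if it derives $\mathsf{goal}$ on exactly those $\mathbf A$ with $\mathbf A\not\to\mathbf B$.

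The *canonical* slam program has a unary IDB for each subset of $B$. It contains every rule of the above form with at most $\rho$ variables that is true in $\mathbf B$ and whose reversal, if it has one, is also true. Here each IDB is read as the subset it names, and $\mathsf{goal}$ is read as false.

**$(\star)\Rightarrow(2)$.** If $h\colon\mathbf A\to\mathbf B$ is a homomorphism, then by induction every fact $S(a)$ derived by the canonical program satisfies $h(a)\in S$, and $\mathsf{goal}$ is not derived.

Conversely, suppose that $\mathsf{goal}$ is not derived on $\mathbf A$. For distinct variables $\bar z=(z_1,\dots,z_r)$, the program contains the rules

$$B(z_i)\leftarrow R(\bar z),\qquad \mathsf{goal}\leftarrow\varnothing(z_i),R(\bar z),\qquad T(z_j)\leftarrow S(z_i),R(\bar z),$$

the last one whenever $(i,S)$ and $(j,T)$ are $R$-linked. For each $a$ that occurs in a tuple of $\mathbf A$, put $x_a(S)=1$ if $S(a)$ is derived, and $x_a(S)=0$ otherwise. For all other $a$, choose $x_a\in B^*$ arbitrarily. The first two rules give $x_a\in B^*$, and the third shows that $a\mapsto x_a$ is a homomorphism. Thus $\mathbf A\to\mathbf B^*\to\mathbf B$. ∎

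The implication $(2)\Rightarrow(3)$ is trivial. For $(3)\Rightarrow(\star)$, we first check that the definition of $\mathbf B^*$ also takes care of disconnected rules.

**Lemma 2.** *Let $\varphi$ be an atom $R(\bar z)$ without repeated variables, or the empty conjunction. Let $u,v$ be any variables, and let $S,T\subseteq B$. If $\varphi\Rightarrow(u\in S\Leftrightarrow v\in T)$ holds for all assignments in $\mathbf B$, then $\varphi\Rightarrow u(S)=v(T)$ holds for all assignments in $\mathbf B^*$.*

*Proof.* If $u$ and $v$ both occur in $\varphi$, this is the definition of $\mathbf B^*$. So assume, by symmetry, that $v$ does not occur in $\varphi$. We may also assume that $\varphi$ is satisfiable in $\mathbf B$: if $R^{\mathbf B}$ is empty, then $(1,\varnothing)$ and $(1,B)$ are $R$-linked, so $R^{\mathbf B^*}$ is empty too.

If $u$ and $v$ are the same variable, the hypothesis gives $S=T$, and we are done. Otherwise $v$ can be varied on its own, so $T$ is $\varnothing$ or $B$. Then $v(T)$ does not depend on $v$. We may therefore replace $v$ by $u$, which gives one of the earlier cases. ∎

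**$(3)\Rightarrow(\star)$.** Let $\Pi$ be a slam program solving $\mathrm{CSP}(\mathbf B)$. To treat all rules alike, put the nullary atom $\mathsf{true}$ into each body that has no IDB, and give each nullary atom a fresh dummy variable. Every rule now reads $P(u)\leftarrow Q(v),\varphi$.

Run $\Pi$ on $\mathbf B$ itself, and let $[P]\subseteq B$ be the set on which $P$ is derived. Then $[\mathsf{true}]=B$, and $[\mathsf{goal}]=\varnothing$ because $\mathbf B\to\mathbf B$. For every rule, $\mathbf B$ satisfies

$$\varphi\Rightarrow\bigl(u\in[P]\Leftrightarrow v\in[Q]\bigr).$$

One direction comes from the rule. The other comes from its reversal, or is trivial because $Q=\mathsf{true}$ or $P=\mathsf{goal}$.

Let $\mathbf A$ have domain $B^*\times\{1,\dots,\rho|B|\}$. Let $R^{\mathbf A}$ consist of the tuples $((x_1,n_1),\dots,(x_r,n_r))$ with $(x_1,\dots,x_r)\in R^{\mathbf B^*}$ and $n_1,\dots,n_r$ distinct. A rule in which $\varphi$ repeats a variable never fires on $\mathbf A$. By Lemma 2 and induction, whenever $\Pi$ derives $P$ at an element $(x,n)$, we have $x([P])=1$. Since $x(\varnothing)=0$, the program does not derive $\mathsf{goal}$. Hence there is a homomorphism $g\colon\mathbf A\to\mathbf B$.

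By the pigeonhole principle, for each $x\in B^*$ the map $g(x,\cdot)$ takes some value $h(x)$ at least $\rho$ times. Given $(x_1,\dots,x_r)\in R^{\mathbf B^*}$, we can therefore choose distinct $n_1,\dots,n_r$ with $g(x_i,n_i)=h(x_i)$ for all $i$. So $h$ is a homomorphism $\mathbf B^*\to\mathbf B$. ∎

## 5. Caterpillars

We spell out the definitions of [4] in coordinates. A tuple always comes with its relation symbol. A *caterpillar* is a structure made of:

- distinct elements $v_0,\dots,v_n$, where $n\ge0$, called a *spine* of length $n$;
- tuples $e_1,\dots,e_n$, where $e_i$ contains $v_{i-1}$ and $v_i$;
- for each $i$, zero or more further tuples containing $v_i$, called the *legs* of $v_i$.

No tuple has a repeated entry. All other entries of these tuples lie off the spine and are *leaves*, that is, they occur in exactly one tuple.

If $n\ge1$ and $v_0$ has no leg, we may drop $v_0$ from the spine and regard $e_1$ as a leg of $v_1$. The same applies at the other end. So every caterpillar has a *reduced* spine, meaning that $n=0$ or both ends have legs. The pairs of distinct non-leaves are then exactly the pairs of distinct spine elements.

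Take a reduced spine, and let $a=v_p$ and $b=v_q$ with $p<q$. The *middle part* consists of $e_{p+1},\dots,e_q$ and the legs of $v_{p+1},\dots,v_{q-1}$. The *$(a,b)$-unfolding* replaces the middle part by three copies of it, with ends $(a,b')$, $(a',b')$ and $(a',b)$, where $a'$ and $b'$ are new.

The result is a caterpillar with a reduced spine of length $n+2(q-p)$. Its spine elements are, in order, copies of

$$v_0,\ \dots,\ \underline{v_q},\ \dots,\ \underline{v_p},\ \dots,\ v_n,$$

where the index rises to $q$, falls to $p$, and rises to $n$. Consecutive elements are joined by a copy of the corresponding $e_i$. Each has copies of the legs of its original, except for the two underlined *corners* $b'$ and $a'$, which have no legs.

An *unfolding* is the result of zero or more such steps. The structure $\mathbf B$ has *unfolded caterpillar duality* if there is a class $\mathcal F$ of caterpillars, closed under unfolding, such that $\mathbf A\to\mathbf B$ if and only if no member of $\mathcal F$ maps to $\mathbf A$.

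### Obtaining the duality

**$(1)\Rightarrow(4)$.** Let $\mathcal F$ consist of all caterpillars that do not map to $\mathbf B$.

*Duality.* If $\mathbf A\to\mathbf B$, then no member of $\mathcal F$ maps to $\mathbf A$. Conversely, suppose that every caterpillar that maps to $\mathbf A$ also maps to $\mathbf B$. For $a\in A$, let $\mathcal S(a)$ be the family of all sets

$$\{g(v)\mid g\colon\mathbf C\to\mathbf B\text{ is a homomorphism}\},$$

where $\mathbf C$ is a caterpillar with a spine (not necessarily reduced) ending in $v$, and some homomorphism $\mathbf C\to\mathbf A$ sends $v$ to $a$. These sets are nonempty by assumption. The one-element caterpillar without tuples gives $B\in\mathcal S(a)$.

Take a $k$-absorptive polymorphism $f$ of arity $nk$, where $k=|B|^\rho$ and $n=\rho\,2^{|B|}$. We claim that $a\mapsto f(\mathcal S(a))$ is a homomorphism. Let $(a_1,\dots,a_r)\in R^{\mathbf A}$. For $i\le r$ and $S\in\mathcal S(a_i)$, put $R_{i,S}=\{\bar b\in R^{\mathbf B}\mid b_i\in S\}$. Then

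$$\mathrm{pr}_jR_{i,S}\in\mathcal S(a_j)\qquad\text{for every }j\le r.$$

Indeed, take $\mathbf C$ and $v$ witnessing $S$, and attach an $R$-tuple whose $i$-th entry is $v$ and whose other entries are new. If $j=i$, treat it as a leg. Otherwise extend the spine to its $j$-th entry.

In particular, the sets $R_{i,S}$ are nonempty. There are at most $n$ of them, each with at most $k$ tuples. Use them as the blocks of $f$, with repetitions as needed, and apply $f$ coordinatewise. The result lies in $R^{\mathbf B}$, and its $j$-th entry is the value of $f$ on the family of all the sets $\mathrm{pr}_jR_{i,S}$.

This family is contained in $\mathcal S(a_j)$. It also contains a subset of each $S\in\mathcal S(a_j)$, namely $\mathrm{pr}_jR_{j,S}$. So it has the same minimal members as $\mathcal S(a_j)$, and the $j$-th entry is $f(\mathcal S(a_j))$. This proves the claim.

*Closure under unfolding.* It suffices to show that if the $(a,b)$-unfolding of $\mathbf C$ has a homomorphism $g$ to $\mathbf B$, then $\mathbf C\to\mathbf B$. Let $m$ be a quasi Maltsev polymorphism. The three copies of the middle part give three homomorphisms $g_1,g_2,g_3$ from the middle part to $\mathbf B$. Use $m(g_1,g_2,g_3)$ on the middle part, and $m(g,g,g)$ on the rest of $\mathbf C$. The two maps agree at $a$ and $b$, since

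$$m(g(a),g(a'),g(a'))=m(g(a),g(a),g(a)),$$
$$m(g(b'),g(b'),g(b))=m(g(b),g(b),g(b)).$$

So together they form a homomorphism $\mathbf C\to\mathbf B$. ∎

### Using the duality

The next lemma needs no assumption on $\mathbf B$.

**Lemma 3.** *If a caterpillar $\mathbf C$ maps to $\mathbf B^*$, then some unfolding of $\mathbf C$ maps to $\mathbf B$.*

*Proof.* Take a reduced spine $v_0,\dots,v_n$. A leg with symbol $R$ and with $v_i$ in position $j$ allows the values $\mathrm{pr}_jR^{\mathbf B}$ for $v_i$. Let $L_i\subseteq B$ be the set of values allowed by all legs of $v_i$, so that $L_i=B$ if there are none. Likewise, let $E_i\subseteq B^2$ be the projection of the relation of $e_i$ to the positions of $v_{i-1}$ and $v_i$. Since all other entries are leaves, a map $v_i\mapsto c_i$ extends to a homomorphism $\mathbf C\to\mathbf B$ exactly when $c_i\in L_i$ and $(c_{i-1},c_i)\in E_i$ for all $i$.

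We relax this by allowing backward steps. A *crossing* of length $\ell$ is a sequence $(i_0,c_0),\dots,(i_\ell,c_\ell)$ in $\{0,\dots,n\}\times B$, with $i_0=0$ and $i_\ell=n$, such that:

- **(a)** any two consecutive terms are, in some order, $(i-1,c)$ and $(i,c')$ with $(c,c')\in E_i$;
- **(b)** $c_t\in L_{i_t}$ unless $t$ is a *turn*, meaning that $0<t<\ell$ and $i_{t-1}=i_{t+1}$.

*Step 1: $\mathbf C$ has a crossing.* Form an undirected graph with layers $0^-,0^+,1^-,1^+,\dots,n^-,n^+$, each a copy of $B$. Join $(i^-,c)$ to $(i^+,c)$ for each $c\in L_i$, and call these the *leg edges*. Join $((i-1)^+,c)$ to $(i^-,c')$ for each $(c,c')\in E_i$. Let $S_i^\pm\subseteq B$ be the part of layer $i^\pm$ that is reachable from layer $0^-$.

Let $x_i$ be the image of $v_i$ under a homomorphism $\mathbf C\to\mathbf B^*$. The pairs $(j,S)$ and $(j,S\cap\mathrm{pr}_jR^{\mathbf B})$ are always $R$-linked. Applying this to one leg at a time gives $x_i(S)=x_i(S\cap L_i)$ for every $S$. The leg edges give $S_i^-\cap L_i=S_i^+\cap L_i$, so

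$$x_i(S_i^-)=x_i(S_i^+).$$

For $(c,c')\in E_i$ we have $c\in S_{i-1}^+\Leftrightarrow c'\in S_i^-$. So these two sets are linked at the positions of $v_{i-1}$ and $v_i$ in $e_i$, and

$$x_{i-1}(S_{i-1}^+)=x_i(S_i^-).$$

Chaining these equations gives $x_n(S_n^+)=x_0(S_0^-)=x_0(B)=1$. Hence $S_n^+\ne\varnothing$.

Take a simple path from layer $0^-$ to layer $n^+$, contract its leg edges, and forget the signs. The resulting sequence satisfies (a). A term that comes from a leg edge has $c_t\in L_{i_t}$, and the first and last terms are of this kind. Any other term is a vertex whose two neighbours on the path lie in the same layer, so it is a turn. Thus (b) holds.

*Step 2: straightening the crossing.* A crossing has length $\ell\ge n$. If $\ell=n$, then $i_t=t$ and there are no turns, so the crossing gives a homomorphism to $\mathbf B$. We show that if $\ell>n$, then some $(a,b)$-unfolding has a crossing of the same length $\ell$. Its spine is longer, so the lemma follows by induction on $\ell-n$.

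If $\ell>n$, the sequence $(i_t)$ decreases somewhere. Choose times $s<s'$ for which the drop $i_s-i_{s'}$ is largest. Put $q=i_s$ and $p=i_{s'}$, so that $p<q$. By maximality,

$$i_t\le q\ \text{ for } t\le s',\qquad i_t\ge p\ \text{ for } t\ge s.$$

So $i_t$ stays in $[0,q]$ until time $s$, in $[p,q]$ from time $s$ to time $s'$, and in $[p,n]$ afterwards. These are the index ranges of the three monotone stretches of the spine of the $(v_p,v_q)$-unfolding. Run the three parts of the crossing along these three stretches. That is, keep $c_t$ and replace $i_t$ by

$$i'_t=\begin{cases}i_t&\text{if }t\le s,\\ 2q-i_t&\text{if }s\le t\le s',\\ i_t+2(q-p)&\text{if }t\ge s'.\end{cases}$$

The new sequence goes from $0$ to $n+2(q-p)$. Each step crosses a copy of the tuple it crossed before, between copies of the same two elements, so (a) holds. At times $s$ and $s'$ the sequence is at a corner, which has no legs, so (b) holds there. At every other time, a turn remains a turn, and the spine element visited has either the same legs as before or none. So (b) holds throughout. ∎

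**$(4)\Rightarrow(\star)$.** Let $\mathcal F$ witness (4). No member of $\mathcal F$ maps to $\mathbf B$, since each maps to itself. As $\mathcal F$ is closed under unfolding, Lemma 3 shows that no member of $\mathcal F$ maps to $\mathbf B^*$. By the duality, $\mathbf B^*\to\mathbf B$. ∎

This proves the equivalence of (1)–(9).

## 6. Binary signatures

Let $\mathbf B$ satisfy (1) and be a core, so that all its endomorphisms are automorphisms. Take a $2$-absorptive polymorphism $f$ of arity $6$, and let $e$ be the automorphism $x\mapsto f(x,\dots,x)$. By absorption, the polymorphism

$$M(x,y,z)=e^{-1}\bigl(f(x,y,\;y,z,\;z,x)\bigr)$$

satisfies $M(x,x,y)=M(x,y,x)=M(y,x,x)=x$.

Let $\mathbf B'$ have domain $B$ and the binary relations $R_{ij}=\{(b_i,b_j)\mid\bar b\in R^{\mathbf B}\}$, for all $R$ and all positions $i,j$. Clearly $\mathrm{Pol}(\mathbf B)\subseteq\mathrm{Pol}(\mathbf B')$.

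For the converse, suppose that $(c_i,c_j)\in R_{ij}$ for all $i,j$. We show by induction that for each nonempty set $I$ of positions, some tuple of $R^{\mathbf B}$ agrees with $\bar c$ on $I$. For $|I|\le2$ this is the assumption. For larger $I$, choose distinct $i,j,l\in I$ and apply $M$ to the tuples obtained for $I\setminus\{i\}$, $I\setminus\{j\}$ and $I\setminus\{l\}$. Thus $\bar c\in R^{\mathbf B}$.

So $R^{\mathbf B}$ is defined by the conjunction of the atoms $R_{ij}(z_i,z_j)$, and $\mathrm{Pol}(\mathbf B')=\mathrm{Pol}(\mathbf B)$. In particular $\mathbf B'$ satisfies (1), and hence all nine conditions. This completes the proof of Theorem 1. ∎
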